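# Duplication languages over three letters are not context-free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let D(w) be the set of words obtained from w by repeatedly replacing a factor X by XX. We prove that D(w) is not context-free, and not even multiple context-free, whenever w contains three distinct letters. The same construction shows that D(w) is NP-complete for every such fixed w. Since D(w) is regular for all other w, this gives a complete dichotomy.

## 1. Introduction

A *tandem duplication* turns AXB into AXXB, where X is nonempty. The reverse step, written AXXB → AXB, is a *contraction*. If u →\* v, then v is a *reduct* of u. A square-free reduct is a *root*. The *duplication language* of w is

$$D(w)=\{u : u\to^* w\}.$$

### Previous results

These languages go back to the copying systems of Ehrenfeucht and Rozenberg [5].

- If w has at most two distinct letters, then D(w) is regular (Bovet and Varricchio [1]; Dassow, Mitrana and Păun [4]).
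- With three letters, regularity fails (Ehrenfeucht and Rozenberg [5]; Wang [13]).
- If the length of the duplicated factors is bounded, the generated language is context-free (Leupold, Mitrana and Sempere [10]; Ito, Leupold and Shikishima-Tsuji [8]).

This line of work left open **whether D(w) itself is context-free**. To my knowledge, the answer was not known for any word with three or more distinct letters, and non-regularity was the best lower bound.

On the algorithmic side, Lafond, Zhu and Zou [9] proved that computing the least number of duplications from a given source to a given target is NP-hard. Cicalese and Pilati [3] obtained this for five letters, and the journal version of [9] for four. In these reductions the source is part of the input and the target is always reachable. The complexity of reachability itself is stated as open in [3, 9].

### New results

Throughout, w is a fixed word with at least three distinct letters. We call three of them 0, 1, 2.

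**Theorem 1.** D(w) is not context-free, and not multiple context-free. More strongly, let 𝓛 ⊇ D(w) be any multiple context-free language. Then there are δ > 0 and infinitely many u ∈ 𝓛 such that every reduct of u has length at least δ|u|.

**Theorem 2.** D(w) is NP-complete. More strongly, for every ε > 0 it is NP-hard to distinguish words u ∈ D(w) from words u all of whose reducts are longer than $|u|^{1-\varepsilon}$.

Theorem 1 settles the context-freeness problem, which is not considered in [9]. Theorem 2 also settles the reachability problem, with the smallest possible alphabet and the fixed source 012. It implies that the length of a shortest root of a ternary word of length n is NP-hard to approximate within $n^{1-\varepsilon}$.

Every word generated from a finite set has a reduct of bounded length. The strong forms of the theorems, together with [1, 4], therefore give the following.

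**Corollary 3.** Let S be a finite set of words and $D(S)=\bigcup_{v\in S}D(v)$. If every word of S has at most two distinct letters, then D(S) is regular. Otherwise D(S) is NP-complete and not multiple context-free.

### Method

The key idea is the *blocker* construction of Lafond, Zhu and Zou [9]. They start their gadgets with nested words $B_iB_{i-1}\cdots$, so that the two-letter factor at each gadget boundary occurs only once. A square can then cross such a boundary only at its centre. They also repeat the gadgets so often that a bounded number of irregular events cannot affect every repetition.

We put blockers on both sides of each gadget. This yields k² unique boundaries from 2k letters, and the resulting word can still collapse to length O(k) (Section 3). We encode it over three letters (Section 4) and append an *eraser* of length O(k log k), which finishes the contraction to w (Section 5). The eraser may also act in unintended ways, but it can destroy only O(k log k) of the k² boundaries (Section 6). Both theorems follow from this gap (Sections 7 and 8).

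## 2. Preliminaries

*Ternary* means over {0,1,2}. A word is *smooth* if no two adjacent letters are equal. We use the following elementary facts freely.

- The relation →\* is preserved by concatenation and by morphisms.
- Every factor of length at most two of a reduct of u is a factor of u. In particular, reducts of smooth words are smooth.
- Smooth words of length at most three are square-free.
- Every square-free ternary word of length four contains all three letters.

A morphism is *ℓ-uniform* if the image of each letter has length ℓ. It is *square-free* if it maps square-free words to square-free words. We need one result from combinatorics on words.

**Fact (Brandenburg [2]).** There is a uniform square-free morphism $g:\{0,\dots,5\}^*\to\{0,1,2\}^*$.

Iterating g on the letter 0 and taking prefixes produces square-free ternary words of any given length, in time polynomial in that length.

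## 3. Two-sided blockers

Let Γ be an alphabet, let k ≥ 2, and put K = k². Let Δ consist of Γ and new letters $a_1,\dots,a_k,b_1,\dots,b_k$. Define

$$L_i=a_ia_{i-1}\cdots a_1,\qquad R_j=b_1b_2\cdots b_j .$$

List all pairs in $\{1,\dots,k\}^2$ as $(j_1,i_1),\dots,(j_K,i_K)$ with $j_1\le\dots\le j_K$, and put $i_0=j_{K+1}=k$. For a tuple $\mathbf x=(x_0,\dots,x_K)$ of nonempty words over Γ, define

$$T(\mathbf x)=\prod_{t=0}^{K} L_{i_t}\,x_t\,R_{j_{t+1}} .$$

A *junction* is a two-letter word $b_ja_i$. Each junction occurs exactly once in T(**x**).

Let κ(**x**) be the least number of intervals into which {0,…,K} can be partitioned so that, within each interval, the words $x_t$ have a common reduct.

**Lemma 4.**

(a) If y is a common reduct of all the $x_t$, then $T(\mathbf x)\to^* L_k\,y\,R_k$.

(b) Every reduct of T(**x**) is a product of *segments* $L_{i_m}\,y\,R_{j_{n+1}}$, one for each interval [m,n] of a partition of {0,…,K}, taken in order. In each segment, y is a common reduct of $x_m,\dots,x_n$. In particular, the reduct contains at least κ(**x**) − 1 junctions, and no junction occurs twice.

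*Proof.* (a) Contract each $x_t$ to y. If j ≤ j′, then $L_kyR_j\,L_iyR_{j'}$ contains the square $(L_iyR_j)^2$, whose contraction gives $L_kyR_{j'}$. Apply this from left to right.

(b) T(**x**) has the stated form. Consider a square XX in a word of this form.

If XX contains no junction, it lies in one segment. Each $a_i$ and $b_j$ occurs at most once in a segment, so XX lies in that segment's word y. Contracting it preserves the form.

Suppose XX contains a junction. No junction occurs twice, so X contains none. The junction is therefore at the centre of XX. Thus X is a suffix of a segment $L_iyR_j$ and a prefix of the next segment $L_{i'}y'R_{j'}$. Since X begins with $a_{i'}$ and ends with $b_j$, we have

$$X=L_{i'}\,y\,R_j=L_{i'}\,y'\,R_j .$$

Hence y = y′, and the contraction replaces the two segments by $L_iyR_{j'}$. This merges two adjacent intervals and preserves the form. ∎

## 4. A short ternary code

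Square-free encodings were used for the distance problem in [3]. We need one that has logarithmic length and creates no new contractions.

We begin with an observation. Let φ be an ℓ-uniform morphism that is injective on letters. The images of the successive letters of z are the *blocks* of φ(z). Consider a square XX in φ(z) with |X| divisible by ℓ. If it starts at a block boundary, it is the image of a square of z. Otherwise it lies in the image of a factor $e_1ye_2ye_3$ of z, where the $e_i$ are letters and

$$X=v\,\varphi(y)\,u,\qquad \varphi(e_2)=uv. \tag{1}$$

Here v is a nonempty suffix of $\varphi(e_1)$ and u is a nonempty prefix of $\varphi(e_3)$. Contracting XX replaces $\varphi(e_1ye_2ye_3)$ by $\varphi(e_1ye_3)$. If $e_2\in\{e_1,e_3\}$, then $e_1ye_2ye_3\to e_1ye_3$ is itself a contraction.

**Lemma 5.** Given an alphabet Δ with |Δ| ≥ 2, one can construct in polynomial time an ℓ-uniform square-free morphism $h:\Delta^*\to\{0,1,2\}^*$ with ℓ = O(log |Δ|).

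*Proof.* Take a square-free ternary word of length $\lambda=4\lceil\log_2|\Delta|\rceil$. It has at least λ/4 zeros, and replacing any subset of them by the letter 3 keeps it square-free. We can thus assign distinct square-free words $t_e\in\{0,1,2,3\}^\lambda$ to the letters e ∈ Δ. Put

$$f(e)=4\,t_e\,5\,t_e .$$

Suppose f(z) contains a square XX. The $t_e$ are square-free, so X contains 4 or 5. Each of these letters occurs in only one residue class of positions modulo 2λ+2. Hence 2λ+2 divides |X|.

If XX starts at a block boundary, then z contains a square. Otherwise (1) holds, and one of u, v has length at least λ+1. A prefix or suffix of f(e) of that length determines e. So $e_2\in\{e_1,e_3\}$, and again z contains a square.

Therefore f is square-free, and h = g∘f has the required properties. ∎

The morphism h is injective on letters, since h(e) = h(e′) makes h(ee′) a square.

**Lemma 6.** Let z ∈ Δ\* be smooth.

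(a) For each letter e, every occurrence of h(e) in h(z) is a block.

(b) If h(z) → c, then c = h(z′) for some z′ with z → z′.

*Proof.* (a) Otherwise h(e) = uv, where u is a nonempty suffix of $h(e_1)$, v is a nonempty prefix of $h(e_2)$, and $e_1e_2$ is a factor of z. Then $h(e_1e)$ contains uu and $h(ee_2)$ contains vv. Since h is square-free, $e_1=e=e_2$. This contradicts smoothness.

(b) Let XX be the contracted square. Factors of z of length at most three are square-free, so XX meets at least four blocks. It contains two whole blocks, and at least one of them lies within one half. By (a), its copy in the other half is also a block. So ℓ divides |X|.

If XX starts at a block boundary, we are done. Otherwise (1) holds, and $h(e_1e_2e_3)$ contains vuvu. Hence $e_1e_2e_3$ is not square-free. This gives $e_2\in\{e_1,e_3\}$, as required. ∎

## 5. A universal eraser

The next lemma is a standard step in the Green–Rees theorem on idempotent semigroups [6].

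**Lemma 7.** If every letter of y occurs in u, then uyz →\* u for some word z.

*Proof.* We use induction on |y|, the empty word being trivial. Write y = ey′ and u = u′eu″, with e a letter. By induction, (ue)y′z′ →\* ue for some z′. Then

$$u\,y\,z'u''\to^* ueu''=u'(eu'')(eu'')\to u .\qquad∎$$

In Lemma 7 the word z depends on y. We need a single word of linear length that erases every square-free ternary word up to a given length.

**Lemma 8.** Put Z = 012. There are words U and $z_0$, depending only on w, such that for every N and every square-free ternary word v with |v| ≤ N,

$$wZ\;v\;ZU^Nz_0\;\to^*\;w .$$

*Proof.* Consider the finitely many pairs (u,e), where e ∈ {0,1,2} and u is a ternary word of length at most six containing all three letters.

For each pair, Lemma 7 gives a ternary word z with ueZz →\* u. Put P = ZzZ, so that

$$ueP\to^* uZ. \tag{2}$$

Lemma 7 also gives a word z′ with Pz′ = Z(zZ)z′ →\* Z. The word V = PPz′ has both Z and P as reducts:

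$$V\to Pz'\to^* Z,\qquad\qquad V=P(Pz')\to^* PZ\to P .$$

Let U be the product of the words V over all pairs. Contracting every factor V to Z shows that U →\* Z. We can instead contract one factor to its word P and all the others to Z. Since P begins and ends with Z, this shows that U →\* P for each pair.

Now let v = v′e be square-free and ternary, with e a letter. The word Zv′ has a suffix u of the kind above: take all of Zv′ if |v′| ≤ 3, and its last four letters otherwise. Using the word P of the pair (u,e), and then (2), we get

$$Zv'e\,ZU\to^* Zv'e\,ZP\to Zv'e\,P\to^* Zv'Z .$$

Repeating this gives $ZvZU^N\to^* ZZU^{N-|v|}\to^* Z$. Finally, choose $z_0$ with $wZz_0\to^* w$ by Lemma 7. ∎

## 6. The gap construction

Call $\mathbf x=(x_0,\dots,x_K)$ *admissible* if |Γ| ≤ 2k and each $x_t$ is a nonempty smooth word of length at most k. Then T(**x**) is smooth, and the morphism h of Lemma 5 has ℓ = O(log k). Define

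$$F(\mathbf x)=p\;h(T(\mathbf x))\;s,\qquad p=wZ,\qquad s=ZU^{3k\ell}z_0 .$$

This is a word over the alphabet of w, computable in time polynomial in k. With constants depending only on w,

$$|p|=O(1),\qquad |s|=O(k\ell),\qquad |F(\mathbf x)|=O(k^3\ell).$$

**Proposition 9.** There is a positive integer C, depending only on w, such that the following hold for every admissible **x**.

(a) If the $x_t$ have a common reduct, then F(**x**) ∈ D(w).

(b) If $q:=\kappa(\mathbf x)-Ck\ell>0$, then every reduct of F(**x**) has length at least $\tfrac12\,\ell\,q^{3/2}$.

*Proof.* (a) Contracting further, we may take the common reduct y to be square-free. Then $L_kyR_k$ is square-free and has length at most 3k. So $v=h(L_kyR_k)$ is square-free and has length at most 3kℓ. Lemmas 4(a) and 8 give F(**x**) →\* pvs →\* w.

(b) A *mark* is a word $h(b_ja_i)$. Let μ(v) be the number of occurrences of marks in v.

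Let T′ be any reduct of T(**x**). By Lemma 6(a), the occurrences of marks in h(T′) are exactly the images of the junctions of T′. By Lemma 4(b), they are pairwise disjoint, and no mark occurs twice. Disjointness gives

$$\mu(vv')\le\mu(v)+\mu(v')+1\quad\text{for every factor } vv' \text{ of } h(T'). \tag{3}$$

**Invariant.** We claim that every reduct of F(**x**) can be written as p′cs′ so that |p′| ≤ |p| and, for some reduct T′ of T(**x**) and some words α, β,

$$h(T')=\alpha\,c\,\beta,\qquad \mu(\alpha)+\mu(\beta)\le(|p|+1)\bigl(|p|+|s|-|p'|-|s'|\bigr). \tag{4}$$

Initially take p′ = p, s′ = s, T′ = T(**x**), and α, β empty. Now consider the contraction of a square XX in p′cs′. Deleting either half gives the same word, so we may choose which half to delete.

*Case 1: the square lies in c.* Let c → c′ be the contraction. By Lemma 6(b), αc′β = h(T″) with T′ → T″. Keep p′, s′, α and β unchanged.

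*Case 2: the last letter of the square lies in s′.* Delete the second half. It meets c in a possibly empty suffix d, say c = c′d. Replace c by c′ and β by dβ, keep T′, and replace p′ and s′ by what remains of them. Then |p′|+|s′| decreases by at least one.

Every mark in d has a copy |X| positions to its left. This copy is not contained in c, because no mark occurs twice in c. So it starts in p′. Different marks give different starting positions, and hence μ(d) ≤ |p′| ≤ |p|. By (3), μ(β) increases by at most |p|+1, and (4) is preserved.

*Case 3: neither case applies.* Then the square lies in p′c and starts in p′. Delete the first half. It meets c in a possibly empty prefix d, say c = dc′. Replace c by c′ and α by αd, keep T′, and replace p′ by what remains of it. Then |p′| decreases by at least one.

A mark in d would have a copy |X| positions to its right, still inside c. So μ(d) = 0. By (3), μ(α) increases by at most one, and (4) is preserved.

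**Length bound.** By Lemma 4(b), (3) and (4),

$$\kappa(\mathbf x)-1\le\mu(h(T'))\le\mu(c)+2+(|p|+1)(|p|+|s|).$$

Choose C so that $Ck\ell\ge 5+(|p|+1)(|p|+|s|)$ for all k and ℓ. Then μ(c) ≥ q+2.

Each mark $h(b_ja_i)$ in c, apart from the first and the last, lies within a factor $h(R_jL_i)$ of c. These factors are pairwise disjoint, have length ℓ(i+j), and correspond to distinct pairs (i,j). There are at least q of them. At most q/2 pairs of positive integers satisfy $i+j\le\sqrt q$. Therefore $|c|\ge(q/2)\,\ell\sqrt q$. ∎

## 7. Proof of Theorem 1

The argument is in the spirit of the interchange lemma of Ogden, Ross and Winklmann [11]. To apply Proposition 9(b) we need more than Ckℓ mismatches, so we make Ω(k²) interchanges simultaneously.

### Grammars and pieces

In a *multiple context-free grammar* [12], each nonterminal derives tuples of words of a fixed arity, and the start symbol has arity one. A rule forms a tuple by concatenating terminals and the components of the tuples derived by its right-hand nonterminals. We may assume that each such component is used exactly once [12, Lemma 2.2]. Context-free grammars are the case where all arities are one.

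Fix such a grammar for 𝓛 ⊇ D(w). Let d ≥ 1 bound the arities, the number of right-hand nonterminals in a rule, and the number of terminals in a rule. In this section, constants may depend on the grammar.

Consider a derivation tree of a word of length M. Each position of the word is *written* by exactly one node, namely the node whose rule supplies that terminal. The components derived at a node occupy at most d disjoint, possibly empty, intervals of the word. Their endpoints are cut points in {0,…,M}. The *label* of a node is its nonterminal together with this list of intervals.

A *piece* is either a full subtree, or a subtree from which one proper subtree has been removed. Its *boundary* consists of the label of its root and the label of the root of the removed subtree, if there is one. The boundary determines the set of positions written by the piece. This set is a union of at most 2d intervals, whose endpoints all appear in the boundary.

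A piece can be replaced by a piece with the same boundary from another derivation tree. Indeed, each rule constrains only the labels of a node and its children, and the replacement preserves these constraints. The new word agrees with the donor's word on the positions written by the piece, and is unchanged elsewhere. The same holds when several node-disjoint pieces are replaced at once.

**Lemma 10.** For every integer B ≥ 1, a derivation tree of a word of length M has at least (M−B)/(2dB) node-disjoint pieces that each write at least B positions.

*Proof.* Process the nodes from the leaves upward. Select a node if at least B positions written in its subtree are still unclaimed, and let it claim all of them.

Each child passes up at most B−1 unclaimed positions, so a selected node claims at most d(B−1)+d = dB. Fewer than B positions remain unclaimed at the end. Hence at least (M−B)/(dB) nodes are selected.

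The selected nodes form a forest under ancestry, and at most half of them have two or more children in this forest. Each of the others defines a piece: its subtree, minus the subtree of its forest child if it has one. This piece writes exactly the positions claimed by the node, and these pieces are node-disjoint. ∎

### The test words

Let k be large and put Γ = {1,…,k}×{0,1}. Let Y be the set of the $2^k$ words

$$(1,\sigma_1)(2,\sigma_2)\cdots(k,\sigma_k),\qquad \sigma_i\in\{0,1\}.$$

Every $\mathbf x\in Y^{K+1}$ is admissible. The words of Y are square-free, so distinct ones have no common reduct. Therefore

$$\kappa(\mathbf x)\ \ge\ \text{the number of distinct entries of }\mathbf x. \tag{5}$$

All the words F(**x**) with $\mathbf x\in Y^{K+1}$ have the same length $M=\Theta(k^3\ell)$. The factors $h(x_t)$ occupy fixed intervals of length kℓ, which we call *fields*. Outside the fields, all these words agree.

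The gaps before, between and after the fields have length O(kℓ). So there is an integer B = O(kℓ) such that every union of at most 2d intervals with at least B positions contains a whole field.

For y ∈ Y put $F_y=F(y,\dots,y)$. By Proposition 9(a), $F_y\in D(w)\subseteq\mathcal L$. Fix a derivation tree $\tau_y$ of $F_y$. By Lemma 10, there is an integer $r=\Theta(k^2)$, independent of y, such that each $\tau_y$ has r node-disjoint pieces that each write a whole field.

### Simultaneous interchange

The *type* of a piece of $\tau_y$ records:

- its boundary;
- for each endpoint in the boundary that lies strictly inside a block of a field, the letter of Γ encoded by that block.

There are at most 4d endpoints, and each block of a field can encode only two letters. So there are $O(M^{4d})$ types.

Call a type *rare* if it occurs in fewer than r of the trees $\tau_y$. At most $r\cdot O(M^{4d})$ of the trees contain a piece of rare type. This bound is polynomial in k, whereas $|Y|=2^k$. For large k we can therefore fix y such that $\tau_y$ has no piece of rare type.

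Take r node-disjoint pieces of $\tau_y$ that each write a whole field. Let $I_1,\dots,I_r$ be their sets of written positions. Since no type is rare, we can greedily choose **distinct** $y_1,\dots,y_r\in Y$ such that $\tau_{y_j}$ has a piece of the same type as the j-th piece.

Make all r replacements. We obtain a word u ∈ 𝓛 of length M that agrees with $F_{y_j}$ on $I_j$ for each j, and with $F_y$ elsewhere.

We claim that u = F(**x**) for some $\mathbf x\in Y^{K+1}$. Nothing has changed outside the fields, so consider the i-th block of a field.

- If the block lies within some $I_j$, it now encodes the i-th letter of $y_j$.
- Otherwise, every $I_j$ that meets the block has an endpoint strictly inside it. By equality of types, $F_{y_j}$ and $F_y$ agree on this block for each such j. So the block is unchanged.

In both cases the block encodes (i,0) or (i,1), which proves the claim.

Each $I_j$ contains a whole field, so $y_1,\dots,y_r$ are all entries of **x**. By (5), κ(**x**) ≥ r. Since ℓ = O(log k), it follows that $\kappa(\mathbf x)-Ck\ell=\Omega(k^2)$. By Proposition 9(b), every reduct of u has length $\Omega(k^3\ell)=\Omega(|u|)$.

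We obtain such a word u for every large k, which proves the strong statement. Every word of D(w) has the reduct w, so 𝓛 ≠ D(w). ∎

## 8. Proof of Theorem 2

We first show that deciding whether several words have a common reduct is NP-hard. As in [9], we repeat the construction and find one repetition that is undisturbed.

**Lemma 11.** Given a graph G with vertices 1,…,n and at least one edge, one can construct in polynomial time nonempty smooth words $W_0,\dots,W_n$ that have a common reduct if and only if G is 3-colourable.

*Proof.* We use a known word with two roots (see [7]):

$$012101212\to 01212\to 012,\qquad\qquad 012101212\to 0121012 .$$

Both 012 and 0121012 are square-free.

**Construction.** For each edge e, let $H_e$ be a copy of 012101212 over three letters private to e. Assign one of the two roots to each endpoint of e, using both roots. Let H be the product of the words $H_e$ in a fixed order.

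For an independent set I, obtain $A_I$ from H as follows: whenever an edge e has an endpoint in I, replace $H_e$ by the root assigned to that endpoint. Write $A_v$ for $A_{\{v\}}$. Then:

1. $H\to^*A_I$, and $A_v\to^*A_I$ for every v ∈ I.
2. If uv is an edge, then $A_u$ and $A_v$ have no common reduct. Indeed, their projections onto the three letters of that edge are distinct square-free words.

Take Q = 8n+1 disjoint copies $\Sigma_1,\dots,\Sigma_Q$ of the alphabet. For a word y, let $y^{(\rho)}$ be its copy over $\Sigma_\rho$, and put $\widehat y=y^{(1)}\cdots y^{(Q)}$. Define the smooth words

$$W_0=\widehat H\,\widehat H\,\widehat H,\qquad W_v=\widehat H\,\widehat H\,\widehat{A_v}\,\widehat H\,\widehat H\quad(1\le v\le n).$$

**A colouring gives a common reduct.** Let $I_1,I_2,I_3$ be the colour classes, and put $Y_j=\widehat{A_{I_j}}$. By property 1, $W_0\to^*Y_1Y_2Y_3$. According to the colour of v, the word $W_v$ contracts to

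$$Y_1Y_1Y_1Y_2Y_3,\qquad Y_1Y_2Y_2Y_2Y_3,\qquad\text{or}\qquad Y_1Y_2Y_3Y_3Y_3 .$$

Each of these contracts to $Y_1Y_2Y_3$.

**A common reduct gives a colouring.** Let y be a common reduct. For each vertex v, fix a contraction sequence from $W_v$ to y.

In every word of these sequences, two adjacent letters either lie in the same $\Sigma_\rho$, or pass from $\Sigma_\rho$ to $\Sigma_{\rho+1}$, with indices taken modulo Q. Call an adjacency of the second kind a *step*. The word $W_v$ has 5Q−1 steps.

Call a contraction of XX *long* if X uses more than one of the alphabets. The number of steps it removes equals the number of steps in X followed by its own first letter. For a long contraction this is a positive multiple of Q. So each sequence has at most four long contractions.

A long contraction *spoils* ρ if the first or last letter of X lies in $\Sigma_\rho$. At most 8n indices are spoiled over all n sequences. Fix an unspoiled index ρ, and call a maximal nonempty factor over $\Sigma_\rho$ a *run*. Every contraction AXXB → AXB in our sequences is of one of two kinds.

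- X is a word over $\Sigma_\rho$. Then the contraction takes place within one run.
- X begins and ends outside $\Sigma_\rho$. Then the same words occur as runs before and after the contraction, namely the runs of A, X and B.

The word $A_v^{(\rho)}$ is a run of $W_v$. By induction along the sequence, some run of y is a reduct of $A_v^{(\rho)}$. Colour v by one such run.

Deleting letters never increases the number of runs, and y is a reduct of $W_0$. So y has at most three runs. By property 2, adjacent vertices receive different runs. This is a proper 3-colouring. ∎

*Proof of Theorem 2.* A contraction sequence from u has fewer than |u| steps, so D(w) is in NP.

For hardness we reduce from graph 3-colourability. We may assume ε ≤ 1/2. Given G, construct $W_0,\dots,W_n$ by Lemma 11, and let Γ be their alphabet. Let k be the least integer that is at least

$$\max\Bigl\{\,|\Gamma|,\ \max_{0\le v\le n}|W_v|,\ n^{\lceil 1/\varepsilon\rceil},\ k_0\Bigr\},$$

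where $k_0$ is a sufficiently large constant depending on w and ε. Put $x_t=W_{t\bmod(n+1)}$ for 0 ≤ t ≤ k². The tuple **x** is admissible, and u = F(**x**) is computable in polynomial time.

If G is 3-colourable, then u ∈ D(w) by Lemma 11 and Proposition 9(a).

Otherwise, no n+1 consecutive entries of **x** have a common reduct. Hence

$$\kappa(\mathbf x)\ge k^2/n\ge k^{2-\varepsilon}.$$

Since Ckℓ = O(k log k), Proposition 9(b) shows that every reduct of u has length $\Omega(\ell\,k^{3-3\varepsilon/2})$. On the other hand, $|u|^{1-\varepsilon}=O(\ell\,k^{3-3\varepsilon})$. For large enough $k_0$, every reduct of u is therefore longer than both $|u|^{1-\varepsilon}$ and |w|. In particular, u ∉ D(w). ∎
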